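\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\calclayout
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fra}{\mathfrak a}
\newcommand{\dx}{\,\mathrm d}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}
\title[The sharp kinetic Harnack inequality]{The sharp kinetic Harnack inequality\\ from one pointwise estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weak and strong Harnack inequalities for the Kolmogorov equation with rough coefficients, in the sharp form due to Dietert, Mouhot, Niebel and Zacher: the range of exponents is optimal and the constant is exponential in the ellipticity bound.

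One explicit test function bounds a solution pointwise by a potential of its velocity gradient. This gives the kinetic Sobolev inequality. For the logarithm of a supersolution, the potential is exponentially integrable \emph{whatever the gradient is}. The lemma of Bombieri and Giusti is therefore not needed, and what remains of Moser's iteration is one inequality between two balls of fixed ratio. The only non-elementary result we quote is the Hardy--Littlewood maximal theorem.
\end{abstract}
\maketitle

\section{Introduction}

Write $z=(t,x,v)\in\R^{1+2n}$ and $Y=\partial_t+v\cdot\nabla_x$. We study the Kolmogorov equation
\begin{equation}\label{eq:kol}
 Yf-\nabla_v\cdot(\fra\nabla_vf)=S,
\end{equation}
where $S\in L^q$ for some $q>2n+1$, and the measurable, possibly non-symmetric, matrix $\fra=\fra(z)$ satisfies
\begin{equation}\label{eq:H}
 |\xi|^2+|\fra\xi|^2\le\mu\,\langle\fra\xi,\xi\rangle\qquad\text{for all }\xi\in\R^n. \tag{H}
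\end{equation}
This forces $\mu\ge2$. The hypotheses of Dietert, Mouhot, Niebel and Zacher \cite{DMNZ} are $\lambda|\xi|^2\le\langle\fra\xi,\xi\rangle$ and $|\fra\xi|^2\le\Lambda\langle\fra\xi,\xi\rangle$. They imply \eqref{eq:H} with the constant $\mu=\lambda^{-1}+\Lambda$ used in that paper.

A \emph{weak solution} in a bounded open set is a function with $f,\nabla_vf\in L^2$ that satisfies \eqref{eq:kol} in the sense of distributions. For a \emph{weak supersolution}, $=$ is replaced by $\ge$. These classes contain those of \cite{DMNZ}.

\subsection{Main results}

Set $\kappa=1+\frac1{2n}$. Our aim is a simple proof of the following theorem.

\begin{theorem}\label{thm:harnack}
Let $0\le T_0<T_1<T_2<T$ and $R_0>0$. There is $R=R(T_1,T_2,T,R_0)$ such that the following holds for
\begin{gather*}
 \tilde Q=(0,T)\times B_R\times B_R,\\
 Q_-=(T_0,T_1)\times B_{R_0}\times B_{R_0},\qquad Q_+=(T_2,T)\times B_{R_0}\times B_{R_0}.
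\end{gather*}
\begin{enumerate}
\item[(i)] If $f\ge0$ is a weak supersolution of \eqref{eq:kol} in $\tilde Q$ and $0<p<\kappa$, then
\[
 \Big(\fint_{Q_-}f^p\Big)^{1/p}\le C^\mu\Big(\inf_{Q_+}f+\norm{S}_{L^q(\tilde Q)}\Big).
\]
\item[(ii)] If $f\ge0$ is a weak solution of \eqref{eq:kol} in $\tilde Q$ and $T_0>0$, then
\[
 \sup_{Q_-}f\le C^\mu\Big(\inf_{Q_+}f+\norm{S}_{L^q(\tilde Q)}\Big).
\]
\end{enumerate}
The constant $C$ depends only on $n,q,T_0,T_1,T_2,T,R_0$ and, in (i), on $\max\{p,1\}$.
\end{theorem}

After a kinetic translation and dilation, this contains \cite[Theorems 7.3 and 7.5]{DMNZ}. The factor $\lambda^{-1}$ that multiplies the source in the second of these makes no difference, because $1\le e^\mu\lambda^{-1}$. Part (i) is somewhat stronger than its counterpart, where the constant has the form $C^\mu$ only for $p<1/\mu$. The range of $p$ and the exponential dependence on $\mu$ are optimal by \cite[Appendices B and C]{DMNZ}.

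Along the way we obtain the two functional inequalities of that paper. Fix a radial function $0\le\chi\in C_c^\infty(\R^{2n})$, supported in the unit ball, such that $\psi:=\chi^3$ has integral one.

\begin{theorem}\label{thm:log}
Let $0<\iota<T/2$ and $R_0>0$. There are $R=R(\iota,T,R_0)$ and $C=C(n,\iota,T,R_0)$ with the following property. Let $f>0$ be a weak supersolution of \eqref{eq:kol} with $S=0$ in $(0,T)\times B_R\times B_R$. For almost every $t_*\in(\iota,T-\iota)$, the mean $c(f)=\int\log f(t_*,x,v)\,\psi(x,v)\dx(x,v)$ is finite and
\[
 \int_0^{t_*-\iota}\!\!\int_{B_{R_0}\times B_{R_0}}\exp\frac{\log f-c(f)}{C\mu}
 +\int_{t_*+\iota}^T\int_{B_{R_0}\times B_{R_0}}\exp\frac{c(f)-\log f}{C\mu}\le C.
\]
\end{theorem}

Since $y_+\le e^y$, this implies the $L^1$ estimate of \cite[Theorem 6.1]{DMNZ}. The next statement is \cite[Theorem 1.1]{DMNZ}.

\begin{theorem}\label{thm:sob}
If $f,\nabla_vf,F\in L^2(\R^{1+2n})$ and $Yf=\nabla_v\cdot F$, then
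\[
 \norm f_{L^{2\kappa}}\le C(n)\big(\norm{\nabla_vf}_{L^2}+\norm F_{L^2}\big).
\]
\end{theorem}

The extension to higher-order Kolmogorov equations in \cite{DMNZ} is not treated here.

\subsection{The method}

Let $d$ be the kinetic distance and $N=4n+2$ the homogeneous dimension. Take $S=0$, and let $G$ measure the size of $\mu^{-1}\nabla_v\log f$ and of the corresponding flux. Testing the equation once gives
\begin{equation}\label{eq:key}
 \pm\big(c(f)-\log f(z)\big)\le C\mu\int\min\Big\{d(z,z')G(z'),\frac1{d(z,z')G(z')}\Big\}\frac{\dx z'}{d(z,z')^N},
\end{equation}
with the upper sign after time $t_*$ and the lower sign before it. Each point $z'$ contributes essentially at the single scale $d\approx1/G(z')$. For this reason the integral is exponentially integrable in $z$ for \emph{every} measurable $G$. Hence $f^{s}$ in the past and $f^{-s}$ in the future are controlled by the same number $c(f)$, for $s\approx1/\mu$.

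This observation is the main new step, and it shortens the rest of the argument. The proof in \cite{DMNZ} has only an $L^1$ bound for $\log f$, and upgrades it by the lemma of Bombieri and Giusti \cite{BG}. That lemma needs mean value inequalities between arbitrarily close cylinders, with a quantified blow-up and for arbitrarily small exponents. These are supplied by four separate estimates and three abstract iteration lemmas. Here one reverse H\"older inequality on concentric balls of fixed ratio suffices. In addition, the Wronskian matrices, the changes of variables along curves and the kinetic mollification are replaced by one smooth test function. It can be inserted directly into the weak formulation, so no calculation below is formal.

\subsection{Related literature}

For rough coefficients, local boundedness is due to Pascucci and Polidoro \cite{PP}, H\"older continuity to Wang and Zhang \cite{WZ}, and the Harnack inequality to Golse, Imbert, Mouhot and Vasseur \cite{GIMV}. Quantitative proofs were given in \cite{GI,GM}; see also the lecture notes \cite{BM}. Dietert and Niebel \cite{DN} gave a further proof in the spirit of Nash, which uses critical trajectories and the theory of the fundamental solution for rough coefficients. To our knowledge, \cite{DMNZ} contains the only earlier proof with the sharp range and the sharp constant.

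We use several existing ideas. The overall scheme and the energy estimates are Moser's \cite{M64,M71}. Our test function is an Eulerian form of the critical trajectories of \cite{DMNZ}, see Remark \ref{rem:traj}. Playing the singular linear term against the quadratic term in the equation for $\log f$ goes back to Niebel and Zacher \cite{NZ} in the parabolic case and to \cite{DMNZ} in the kinetic case; there it yields an $L^1$ bound. Representation formulas for the gain of integrability appear in \cite{PP}, and in \cite{N26} together with the kinetic maximal function. For elliptic equations, exponential integrability of $\log f$ is classically derived from Riesz potentials and a Morrey bound on the gradient \cite[Theorems 7.21 and 8.18]{GT}; we need no bound on the gradient. Lemma \ref{lem:exp} is a variant of the classical fact that the balayage of a Carleson measure lies in BMO \cite[Chapter VI]{Gar}. Iterating on geometrically shrinking balls is a familiar device.

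\subsection{Outline and notation}

Section \ref{sec:pre} contains the chain rule and the geometry, and Section \ref{sec:point} the pointwise estimate. Theorems \ref{thm:sob} and \ref{thm:log} are proved in Sections \ref{sec:sob} and \ref{sec:log}. The iteration is carried out in Section \ref{sec:moser}, and Theorem \ref{thm:harnack} is proved in Section \ref{sec:proof}.

Suprema and infima are essential ones, and $\fint$ denotes the average. Constants $C$ may change from line to line and never depend on $\fra,\mu,f,S$. We write $a\approx b$ if $a/C\le b\le Ca$. With $q'=q/(q-1)$, the assumption $q>2n+1$ reads $q'<\kappa=N/(N-2)$.

\section{Weak solutions and kinetic balls}\label{sec:pre}

\subsection{The chain rule}

\begin{lemma}\label{lem:chain}
Let $\Phi\in C^2([1,\infty))$ and $\eps\in\{-1,1\}$, with $\Phi''$ bounded and $\eps\Phi''\ge0$. Let $f\ge1$. Assume that $f$ is a weak solution of \eqref{eq:kol}, or that $f$ is a weak supersolution and $\eps\Phi'\le0$. Then, in the sense of distributions,
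\begin{equation}\label{eq:chain}
 \eps\big(Y\Phi(f)-\nabla_v\cdot(\fra\nabla_v\Phi(f))\big)+|\Phi''(f)|\,\langle\fra\nabla_vf,\nabla_vf\rangle\le|\Phi'(f)S|.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_k,F_k,S_k$ be mollifications of $f,\fra\nabla_vf,S$ in the variables $(t,x)$ only. This operation commutes with $Y$ and $\nabla_v$, and $Yf_k\in L^2_{\rm loc}$. By density,
\[
 \int(Yf_k-S_k)\varphi+F_k\cdot\nabla_v\varphi\ge0
\]
for large $k$ and all $\varphi\ge0$ with $\varphi,\nabla_v\varphi\in L^2$ supported in a given compact set. For a solution, equality holds and $\varphi$ may change sign. Take $\varphi=-\eps\Phi'(f_k)\zeta$ with $0\le\zeta\in C_c^\infty$. Since $\Phi'(f_k)Yf_k=Y\Phi(f_k)$, we get
\[
 \eps\int\big(-\Phi(f_k)Y\zeta+\Phi'(f_k)F_k\cdot\nabla_v\zeta\big)+\int|\Phi''(f_k)|\,F_k\cdot\nabla_vf_k\,\zeta\le\int|\Phi'(f_k)S_k|\,\zeta.
\]
The functions $f_k,\nabla_vf_k,F_k,S_k$ converge in $L^2_{\rm loc}$. Along a subsequence, $\Phi''(f_k)\to\Phi''(f)$ boundedly and almost everywhere. Passing to the limit gives \eqref{eq:chain}.
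\end{proof}

\subsection{The kinetic distance and Riesz potentials}

Set
\begin{gather*}
 X(z,z')=x-x'-\tfrac12(t-t')(v+v'),\\
 d(z,z')=\max\big\{|t-t'|^{1/2},\,|X(z,z')|^{1/3},\,|v-v'|\big\}.
\end{gather*}
This is a metric; the triangle inequality follows from
\[
 X(z,z'')=X(z,z')+X(z',z'')+\tfrac12\big((t-t')(v'-v'')+(t'-t'')(v'-v)\big).
\]
We denote its balls by $Q_r(z)$ and write $Q_r=Q_r(0)$. The map
\begin{equation}\label{eq:scal}
 (t,x,v)\mapsto(t_0+r^2t,\;x_0+r^3x+r^2tv_0,\;v_0+rv)
\end{equation}
multiplies distances by $r$ and sends $Q_1$ onto $Q_r(z_0)$. In particular $|Q_r(z_0)|=r^N|Q_1|$. Composition with \eqref{eq:scal} preserves \eqref{eq:kol} and \eqref{eq:H}, and multiplies the $L^q$ norm of the source by $r^{2-N/q}$. This factor is at most one if $r\le1$.

Let $\M g(z)=\sup_{r>0}\fint_{Q_r(z)}|g|$. We use the maximal theorem for doubling metric measure spaces \cite[Chapters 1 and 2]{Hei}:
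\begin{equation}\label{eq:max}
 |\{\M g>s\}|\le\frac Cs\norm g_{L^1},\qquad\norm{\M g}_{L^r}\le C_r\norm g_{L^r}\quad(1<r\le\infty).
\end{equation}
We also use its corollary that almost every point is a Lebesgue point of $g\in L^1_{\rm loc}$ with respect to the balls $Q_r(z)$.

For $g\ge0$, extended by zero outside its domain, let $I_kg(z)=\int d(z,z')^{k-N}g(z')\dx z'$. Let $1<r<N/k$. Following Hedberg \cite{Hed}, split the integral at $d=\delta$ to get
\[
 I_kg\le C\delta^k\M g+C\delta^{k-N/r}\norm g_{L^r}.
\]
Optimising in $\delta$ and using \eqref{eq:max} shows that $I_k$ is bounded from $L^r$ to $L^{Nr/(N-kr)}$. In particular,
\begin{equation}\label{eq:riesz}
 \norm{I_1g}_{L^{2\kappa}}\le C\norm g_{L^2},\qquad\norm{I_2g}_{L^{2\kappa}}\le C\norm g_{L^{r_*}},\qquad\text{where }\frac1{r_*}=\frac12+\frac1N.
\end{equation}

\section{The pointwise estimate}\label{sec:point}

\subsection{The test function}

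Let $L\ge1$, $z_0\in(-L,L)\times B_L\times B_L$, $|t_*|<L$ and $|t_0-t_*|>1/L$. Let $I$ be the open interval with endpoints $t_0$ and $t_*$. We construct a probability density that starts at the point $z_0$ and equals $\psi$ at time $t_*$.

Its centre follows the $\R^n$-valued cubic polynomial $m$ with $(m,\dot m)(t_0)=(x_0,v_0)$ and $(m,\dot m)(t_*)=(0,0)$. For $t\in I$ put
\begin{gather*}
 \sigma(t)=1-\Big(\frac{t-t_*}{t_0-t_*}\Big)^2,\qquad\xi=\frac{x-m}{\sigma^{3/2}},\qquad\eta=\frac{v-\dot m}{\sigma^{1/2}}-\frac32\dot\sigma\xi,\\
 \rho=\sigma^{-2n}\chi^3(\xi,\eta),\qquad b=\ddot m+\sigma^{-1/2}\Big(2\dot\sigma\eta+\big(\tfrac34\dot\sigma^2+\tfrac32\sigma\ddot\sigma-1\big)\xi\Big).
\end{gather*}

\begin{lemma}\label{lem:rho}
With constants depending only on $n$ and $L$, the following hold.
\begin{enumerate}
\item[(a)] $\int\rho(t,\cdot)=1$ for $t\in I$, and $\rho(t,\cdot)\to\psi$ uniformly as $t\to t_*$.
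\item[(b)] $Y\rho+\nabla_v\cdot(b\rho)=0$.
\item[(c)] $|\nabla_v\rho|+|b|\rho\le C\sigma^{-2n-1/2}\chi^2(\xi,\eta)$.
\item[(d)] On the support of $\rho$ we have $d(z,z_0)^2\approx\sigma(t)\approx|t-t_0|$ and $|x|,|v|<R$, for some $R=R(L)\ge L$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(x,v)\mapsto(\xi,\eta)$ has Jacobian $\sigma^{-2n}$, and it is the identity at $t=t_*$. This gives (a).

Differentiating, we find $\nabla_v\xi=0$, $\nabla_v\eta=\sigma^{-1/2}\mathrm{Id}$ and
\[
 Y\xi=\frac\eta\sigma,\qquad Y\eta=-\frac{\ddot m}{\sigma^{1/2}}-\frac{2\dot\sigma}\sigma\eta-\Big(\frac{3\dot\sigma^2}{4\sigma}+\frac32\ddot\sigma\Big)\xi.
\]
Thus $D=Y+b\cdot\nabla_v$ satisfies $D\xi=\eta/\sigma$ and $D\eta=-\xi/\sigma$. As $\chi$ is radial, $D[\chi(\xi,\eta)]=0$. Hence $D\rho=-2n(\dot\sigma/\sigma)\rho=-(\nabla_v\cdot b)\rho$, which is (b).

On $I$ we have $\sigma\le1$ and $\sigma\approx|t-t_0|$, while $\dot\sigma,\ddot\sigma,m,\dot m,\ddot m$ are bounded in terms of $L$. On the support of $\rho$ we have $|\xi|,|\eta|\le1$. This gives (c). Together with Taylor's formula for $m$ at $t_0$, it also gives $|v-v_0|\le C\sigma^{1/2}$ and $|x-x_0-(t-t_0)v_0|\le C\sigma^{3/2}$ with $C=C(L)$, and (d) follows.
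\end{proof}

\begin{remark}\label{rem:traj}
Along the integral curves of $Y+b\cdot\nabla_v$, the vector $(\xi,\eta)$ rotates with angular velocity $1/\sigma$. These curves join $z_0$ to every point at time $t_*$. The flow from time $t_*$ has Jacobian $\sigma^{2n}$, and both the forcing $b$ and the $v$-gradient of the inverse flow are $O(\sigma^{-1/2})$. These are the criticality estimates of \cite[Section 2]{DMNZ}. For $\sigma=t$ and $m=0$, the same formulas return the curves $t^{3/2}\cos\log t$ and $t^{3/2}\sin\log t$ of that paper. We shall not use this remark.
\end{remark}

\subsection{The estimate}

Let $L\ge1$, let $R=R(L)$ be as in Lemma \ref{lem:rho}, and let $J\subset(-L,L)$ be an open interval. For $t_*\in J$ set
\begin{equation}\label{eq:K}
 \Omega=J\times B_R\times B_R,\qquad K_\pm=\{z\in J\times B_L\times B_L:\pm(t-t_*)>1/L\}.
\end{equation}
We call $t_*$ a \emph{Lebesgue time} of $h\in L^1(\Omega)$ if it is a Lebesgue point of $t\mapsto h(t,\cdot)\in L^1(B_R\times B_R)$. Almost every time has this property. We then write $\langle h\rangle=\int h(t_*,\cdot)\psi$. Finally, let $\omega(y)=\min\{y,1/y\}$, with $\omega(0)=0$, and
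\[
 \cP G(z)=\int_\Omega\frac{\omega\big(d(z,z')G(z')\big)}{d(z,z')^N}\dx z'.
\]

\begin{prop}\label{prop:point}
Let $h,\nabla_vh,F\in L^2(\Omega)$, $0\le H\in L^1(\Omega)$ and $G^2=|\nabla_vh|^2+|F|^2$. Suppose that, for $\nu=0$ or $\nu=1$,
\begin{equation}\label{eq:ineq}
 Yh+\nu G^2\le\nabla_v\cdot F+H\qquad\text{in }\Omega.
\end{equation}
If $t_*$ is a Lebesgue time of $h$, then almost everywhere in $K_\pm$
\[
 \pm\big(h-\langle h\rangle\big)\le C(n,L)\cdot\begin{cases}I_1G+I_2H&\text{if }\nu=0,\\ \cP G+I_2H&\text{if }\nu=1.\end{cases}
\]
\end{prop}

\begin{proof}
Let $z_0\in K_\pm$ be a Lebesgue point of $h$, and let $\rho$ be the associated density. For small $\tau>0$ choose $\phi\in C_c^\infty(I)$ that vanishes within distance $\tau$ of $\partial I$, equals one at distance more than $2\tau$, and is monotone in between with $|\phi'|\le2/\tau$. Test \eqref{eq:ineq} with $\phi(t)\rho\in C_c^\infty(\Omega)$. By Lemma \ref{lem:rho}(b) and (c),
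\begin{align*}
 -\int h\,\phi'\rho&\le\int\phi\,\big(\rho\,b\cdot\nabla_vh-F\cdot\nabla_v\rho-\nu G^2\rho+H\rho\big)\\
 &\le\int\sigma^{-2n-1}\big(Cy\chi^2-\nu y^2\chi^3\big)_++\int H\rho,\qquad\text{where }y=\sigma^{1/2}G.
\end{align*}
The bracket is at most $Cy\chi^2$. If $\nu=1$, it is also at most $C^3/y$, because
\[
 Cy\chi^2-y^2\chi^3=y^{-1}(y\chi)^2(C-y\chi).
\]
Where $\chi\ne0$ we have $\sigma^{1/2}\approx d(z,z_0)$. So the right-hand side is bounded by the asserted potentials at $z_0$.

Now let $\tau\to0$ on the left. The part of $|\phi'|\rho$ near $t_0$ is a probability density, supported in $Q_{C\sqrt\tau}(z_0)$ and bounded by $C\tau^{-N/2}$. The average of $h$ against it tends to $h(z_0)$. The average against the part near $t_*$ tends to $\langle h\rangle$, by Lemma \ref{lem:rho}(a). Hence the left-hand side tends to $\pm(h(z_0)-\langle h\rangle)$.
\end{proof}

\section{The kinetic Sobolev inequality}\label{sec:sob}

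Fix $\ell>1$ such that $Q_\ell$ contains the set $\Omega$ of \eqref{eq:K} for $L=3$ and $J=(-3,3)$.

\begin{prop}\label{prop:sob}
Let $u,\nabla_vu,F\in L^2(Q_\ell)$ and $0\le H\in L^{r_*}(Q_\ell)$. If $\eps Yu\le\nabla_v\cdot F+H$ in $Q_\ell$ for some $\eps\in\{-1,1\}$, then
\[
 \norm{u_+}_{L^{2\kappa}(Q_1)}\le C(n)\big(\norm u_{L^2}+\norm{\nabla_vu}_{L^2}+\norm F_{L^2}+\norm H_{L^{r_*}}\big),
\]
where the norms on the right are taken over $Q_\ell$.
\end{prop}

\begin{proof}
Choose a Lebesgue time $t_*$ of $u$ with $-\eps t_*\in(2,3)$ and $|\langle u\rangle|\le C\norm u_{L^2}$. Then $Q_1\subset K_\eps$. Proposition \ref{prop:point}, with $h=\eps u$ and $\nu=0$, gives $u\le\langle u\rangle+C(I_1G+I_2H)$ in $Q_1$. Now apply \eqref{eq:riesz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sob}]
Apply Proposition \ref{prop:sob} to $\pm f(r^2t,r^3x,rv)$. This gives
\[
 \norm f_{L^{2\kappa}(Q_r)}\le C\big(r^{-1}\norm f_{L^2}+\norm{\nabla_vf}_{L^2}+\norm F_{L^2}\big),
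\]
and we let $r\to\infty$.
\end{proof}

\section{Exponential integrability of the logarithm}\label{sec:log}

The following lemma takes the place of the lemma of Bombieri and Giusti. It involves no equation.

\begin{lemma}\label{lem:exp}
There is $C=C(n)$ such that $\int_\Omega\exp(\cP G/C)\le4|\Omega|$ for every measurable $G\colon\Omega\to[0,\infty)$.
\end{lemma}

\begin{proof}
Let $E=\{z\in\Omega:\cP G(z)>s\}$, and suppose $|E|>0$. Fix $z'\in\Omega$ and split $E$ into the shells $2^{j-1}\le d(z,z')<2^j$. Since $\sum_{j\in\Z}\omega(2^jy)\le4$ for every $y\ge0$,
\[
 \int_E\frac{\omega(d(z,z')G(z'))}{d(z,z')^N}\dx z\le C\sum_{j\in\Z}\omega\big(2^jG(z')\big)\frac{|E\cap Q_{2^j}(z')|}{|Q_{2^j}|}\le C\,\M1_E(z').
\]
Integrate over $z'\in\Omega$, and use $\M1_E\le1$ and the weak type bound in \eqref{eq:max}:
\[
 s|E|\le C\int_\Omega\M1_E\le C\int_0^1\min\Big\{|\Omega|,\frac{|E|}y\Big\}\dx y=C|E|\Big(1+\log\frac{|\Omega|}{|E|}\Big).
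\]
Thus $|E|\le|\Omega|\,e^{1-s/C}$, and integration in $s$ gives $\int_\Omega\exp(\cP G/2C)\le(1+e)|\Omega|$.
\end{proof}

\begin{prop}\label{prop:log}
There are $c_0\in(0,1)$ and $C$, depending only on $n,q,L$, with the following property. Let $f\ge1$ be a weak supersolution in $\Omega$ with $\norm S_{L^q}\le1$. Let $t_*$ be a Lebesgue time of $f$, and let $c(f)=\langle\log f\rangle$. Then
\begin{equation}\label{eq:cross}
 \int_{K_-}f^s\le Ce^{s\,c(f)}\quad\text{and}\quad\int_{K_+}f^{-s}\le Ce^{-s\,c(f)}\qquad\text{for }0<s\le c_0/\mu.
\end{equation}
\end{prop}

\begin{proof}
Let $h=-\mu^{-1}\log f$ and $F=\fra\nabla_vh$. Then $t_*$ is also a Lebesgue time of $h$. Lemma \ref{lem:chain}, with $\Phi=-\mu^{-1}\log$ and $\eps=1$, gives
\[
 Yh+\mu\langle\fra\nabla_vh,\nabla_vh\rangle\le\nabla_v\cdot F+|S|.
\]
By \eqref{eq:H}, this implies \eqref{eq:ineq} with $\nu=1$ and $H=|S|$. H\"older's inequality gives $I_2|S|\le C$ in $\Omega$, because $(N-2)q'<N$. Proposition \ref{prop:point} therefore yields
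\[
 \pm\big(c(f)-\log f\big)\le C\mu\,(\cP G+1)\qquad\text{almost everywhere in }K_\pm,
\]
and Lemma \ref{lem:exp} gives \eqref{eq:cross}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Take $J=(0,T)$, $L>\max\{1,T,R_0,1/\iota\}$, and a Lebesgue time $t_*\in(\iota,T-\iota)$ of $f$. Apply Proposition \ref{prop:log} to $1+f/k$ with $k>0$. The inequalities \eqref{eq:cross} are unchanged when the function is multiplied by a positive constant, so they hold for $f+k$. As $k\downarrow0$ we have $c(f+k)\downarrow c(f)$. The first inequality shows that $c(f)>-\infty$, and both pass to the limit by monotone convergence.
\end{proof}

\section{The Moser iteration}\label{sec:moser}

In this section $r\le1$, $f\ge1$ is defined in $Q_r(z)$, and $\norm S_{L^q(Q_r(z))}\le1$. We set $\theta=1/(2\ell)$.

\begin{prop}\label{prop:step}
Let $\alpha\in\R\setminus\{0,1\}$. Assume that $f$ is a weak solution, or that $f$ is a weak supersolution and $\alpha<1$. Then
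\[
 \Big(\fint_{Q_{\theta r}(z)}f^{\alpha\kappa}\Big)^{1/\kappa}\le C(n,q)\,A^2\Big(\fint_{Q_r(z)}f^{\alpha q'}\Big)^{1/q'},\qquad A=1+|\alpha|+\frac{\mu|\alpha|}{|\alpha-1|}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:scal} we may take the two balls to be $Q_1$ and $Q_{2\ell}$. For $y\ge1$ let $U(y)=y^{\alpha/2}$ if $\alpha\le2$. If $\alpha>2$ we truncate and let $U(y)=y^{\alpha/2}(1+y/M)^{1-\alpha/2}$. This function is increasing, grows linearly, and satisfies
\[
 U''=\frac\alpha2\Big(\frac\alpha2-1\Big)\frac{M^2\,U}{y^2(M+y)^2}\ge0.
\]
In both cases $U'$, $U''$ and $(U^2)''$ are bounded and of constant sign, and
\[
 |U'|\le\frac{|\alpha|}2U,\qquad|(U^2)''|\ge2\,\frac{|\alpha-1|}{|\alpha|}\,(U')^2.
\]
If $\alpha<1$, each of $U$ and $U^2$ is concave and increasing, or convex and decreasing. So Lemma \ref{lem:chain} applies to $U$ and to $U^2$ under either assumption on $f$.

Put $u=U(f)$, $G^2=|\nabla_vu|^2+|\fra\nabla_vu|^2$ and $B=\mu|\alpha|/|\alpha-1|$. Then $u,G\in L^2$. By Lemma \ref{lem:chain} and \eqref{eq:H}, there are signs $\eps,\eps'$ such that
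\begin{align}
 \eps Yu&\le\nabla_v\cdot(\eps\,\fra\nabla_vu)+|\alpha S|\,u,\label{eq:u}\\
 \eps'Y(u^2)+\tfrac2BG^2&\le2\eps'\nabla_v\cdot(u\,\fra\nabla_vu)+|\alpha S|\,u^2.\label{eq:u2}
\end{align}
Let $\zeta\in C_c^\infty(Q_{2\ell})$ be a fixed cutoff function equal to one in $Q_\ell$. Test \eqref{eq:u2} with $\zeta^2$ and use $4uG\zeta|\nabla_v\zeta|\le B^{-1}G^2\zeta^2+4Bu^2|\nabla_v\zeta|^2$. This gives the energy estimate
\[
 \int_{Q_\ell}G^2\le CB\int_{Q_{2\ell}}\big(1+B+|\alpha S|\big)u^2\le CA^2\norm u_{L^{2q'}(Q_{2\ell})}^2.
\]
Moreover $\norm{Su}_{L^{r_*}}\le C\norm u_{L^{2q'}}$, because $\frac1q+\frac1{2q'}=\frac12+\frac1{2q}<\frac1{r_*}$. Proposition \ref{prop:sob}, applied to \eqref{eq:u}, now gives
\[
 \norm u_{L^{2\kappa}(Q_1)}\le CA\norm u_{L^{2q'}(Q_{2\ell})}.
\]
If $\alpha>2$, let $M\to\infty$, so that $u\uparrow f^{\alpha/2}$.
\end{proof}

Fix $p\in(q',\kappa)$, and set $\gamma=\kappa/q'>1$ and $s_j=\gamma^jp$ for $j\in\Z$.

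\begin{coro}\label{cor:iter}
Let $c_1>0$, and let $i<j$ be integers with $s_i\ge c_1/\mu$. Assume that $f$ is a weak solution, or that $f$ is a weak supersolution and either $j\le0$ or the sign below is negative. Then, with $C=C(n,p,q,c_1)$,
\begin{equation}\label{eq:iter}
 \Big(\fint_{Q_{\theta^{j-i}r}(z)}f^{\pm s_j}\Big)^{1/s_j}\le C^\mu\Big(\fint_{Q_r(z)}f^{\pm s_i}\Big)^{1/s_i}.
\end{equation}
Suppose that $f$ is a weak solution or that the sign is negative. If $z$ is a Lebesgue point of $f^{\pm1}$, then $f(z)^{\pm1}$ is also bounded by the right-hand side of \eqref{eq:iter}.
\end{coro}

\begin{proof}
For $i\le k<j$, apply Proposition \ref{prop:step} with radius $\theta^{k-i}r$ and $\alpha=\pm s_k/q'$, so that $\alpha\kappa=\pm s_{k+1}$. We have
\[
 s_k/q'\le p/\kappa<1\quad\text{for }k<0,\qquad s_k/q'\ge p/q'>1\quad\text{for }k\ge0.
\]
So every step is allowed, and $|\alpha-1|$ is bounded from below. Since $\mu s_k\ge c_1$, it follows that $A\le C\mu s_k$. Hence the $k$-th step costs a factor $(C\mu s_k)^{2q'/s_k}$. Using $\log y\le\sqrt y$, the logarithm of the product of these factors is at most
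\[
 C\sum_{k\ge i}\frac{\sqrt{\mu s_k}}{s_k}\le C\sqrt{\mu/s_i}\le C\mu.
\]
This proves \eqref{eq:iter}. Once $s_j\ge1$, the left-hand side of \eqref{eq:iter} dominates the average of $f^{\pm1}$ over the same ball. Letting $j\to\infty$ gives the last assertion.
\end{proof}

\section{The proof of the Harnack inequalities}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
Replace $f$ by $1+f/k$ with $k>\norm S_{L^q}$, and let $k\downarrow\norm S_{L^q}$ at the end. We may thus assume $f\ge1$ and $\norm S_{L^q}\le1$, and we have to prove both inequalities without the source term. By Jensen's inequality it suffices to treat $p\in(q',\kappa)$.

\smallskip
\emph{Step 1: extension in time.} In (i), the sets $Q_\pm$ may touch the times $0$ and $T$, so we first make room. By Lemma \ref{lem:chain}, $f_M=1+M(1-e^{(1-f)/M})$ is a supersolution with source $-|S|$. It satisfies $1\le f_M\le\min\{f,1+M\}$, and $f_M\to f$ as $M\to\infty$. By Fatou's lemma it suffices to prove (i) for $f_M$.

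Extend $f_M$ by $1$ for $t\le0$ and by $1+M$ for $t\ge T$, with $\fra=\mathrm{Id}$ and $S=0$ there. Both jumps are upward, so the extension is again a supersolution. To check this, let $\varphi\ge0$ be a test function on the extended domain. Test the inequality in $\tilde Q$ with $\phi(t)\varphi$, where the cutoff $\phi$ tends to $1_{(0,T)}$ and is monotone near each endpoint. Then
\[
 \liminf\int f_M\,\varphi\,\phi'\ge\int\varphi(0,\cdot)-(1+M)\int\varphi(T,\cdot),
\]
and the two constant pieces contribute exactly the negative of the right-hand side. In proving (i) we may therefore assume that $f$ is a supersolution for $t\in J=(-1,T+1)$.

\smallskip
\emph{Step 2: proof of (i).} Take $L>\max\{T+1,R_0+1,6/(T_2-T_1)\}$ and $R=R(L)$. Let $t_*$ be a Lebesgue time of $f$ in the middle third of $(T_1,T_2)$. There is $r\in(0,1)$, depending only on the geometry, such that the $2r$-neighbourhood of $Q_\pm$ in the metric $d$ lies in $K_\pm$.

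Let $i$ be the largest integer with $s_i\le c_0/\mu$. Then $i<0$ and $s_i>c_0/(\gamma\mu)$, so Corollary \ref{cor:iter} applies with $c_1=c_0/\gamma$. Also $C^{1/s_i}\le C^{\gamma\mu/c_0}$ for $C\ge1$. Together with \eqref{eq:cross}, the corollary gives
\begin{equation}\label{eq:lower}
 \frac1{f(z)}\le C^\mu\Big(\fint_{Q_r(z)}f^{-s_i}\Big)^{1/s_i}\le C^\mu e^{-c(f)}\qquad\text{for almost every }z\in Q_+.
\end{equation}
Similarly, take $j=0$ and $r'=\theta^{-i}r\le r$. For every $z$ within distance $r$ of $Q_-$,
\[
 \Big(\fint_{Q_{r'}(z)}f^p\Big)^{1/p}\le C^\mu\Big(\fint_{Q_r(z)}f^{s_i}\Big)^{1/s_i}\le C^\mu e^{c(f)}.
\]
Raise this to the power $p$ and integrate over all such $z$. By Fubini's theorem and the symmetry of $d$, we obtain $\norm f_{L^p(Q_-)}\le C^\mu e^{c(f)}$. Together with \eqref{eq:lower}, this proves (i).

\smallskip
\emph{Step 3: proof of (ii).} We return to the original solution $f\ge1$ in $\tilde Q$. Apply (i), with the corresponding larger value of $R$, to the past cylinder
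\[
 Q_-'=\big(0,\tfrac12(T_1+T_2)\big)\times B_{R_0+1}\times B_{R_0+1}
\]
and the future cylinder $(T_2,T)\times B_{R_0+1}\times B_{R_0+1}\supset Q_+$. Since $T_0>0$, there is $r\in(0,1)$, depending only on the geometry, with $Q_r(z)\subset Q_-'$ for all $z\in Q_-$. Corollary \ref{cor:iter} with $i=0$ then gives
\[
 \sup_{Q_-}f\le C^\mu\norm f_{L^p(Q_-')}\le C^\mu\inf_{Q_+}f.\qedhere
\]
\end{proof}

\end{document}
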